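\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of rigidity for K\"ahler-like Gauduchon connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lafuente and Stanfield that a compact Hermitian manifold is K\"ahler if one of its Gauduchon connections, other than those of Chern and Bismut, is flat or K\"ahler-like. The proof also gives their results in the non-compact case, and it extends to all complete metrics. Two examples show that the exceptional parameters in their local theorem cannot be removed.
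\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,J,g)$ carries two classical connections preserving $g$ and $J$: the Chern connection $\nabla^c$, whose torsion has no $(1,1)$-part, and the Bismut connection $\nabla^b$, whose torsion is a $3$-form. They span the line of \emph{Gauduchon connections} \cite{Gau97},
\[
\nabla^s=(1-\tfrac s2)\,\nabla^c+\tfrac s2\,\nabla^b,\qquad s\in\R .
\]
One calls $\nabla^s$ \emph{K\"ahler-like} if its curvature is of type $(1,1)$ and obeys the first Bianchi identity of a torsion-free connection. Flat connections are the simplest instance.

There are compact non-K\"ahler manifolds on which $\nabla^0$ is flat \cite{Boo58}, and others on which $\nabla^2$ is flat \cite{WYZ}. Yang and Zheng \cite{YZ} conjectured that this happens for no other $s$. Angella, Otal, Ugarte and Villacampa \cite{AOUV} made the same conjecture for K\"ahler-like connections. Lafuente and Stanfield proved both:

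\begin{thmintro}[\cite{LS}]\label{thmA}
Let $s\neq0,2$. If $\nabla^s$ is flat, or more generally K\"ahler-like, on a compact Hermitian manifold, then the metric is K\"ahler.
\end{thmintro}

Before \cite{LS}, this was known for surfaces, for $s\notin(4-2\sqrt3,4+2\sqrt3)$ and for $s=1$; see \cite{YZ,FZ,ZZ}. For most parameters compactness is not needed:

\begin{thmintro}[\cite{LS}]\label{thmB}
Let $s\notin\{0,\frac23,\frac45,2\}$. If $\nabla^s$ is K\"ahler-like on any Hermitian manifold, then the metric is K\"ahler.
\end{thmintro}

The proof in \cite{LS}, which is the only one we are aware of, expands four contractions of second covariant derivatives of the torsion in terms of quartic invariants. This leads to a $4\times4$ linear system, whose determinant is a polynomial of degree $20$ in $s$. Our purpose is to replace that calculation by two brief arguments of linear algebra. We recover the full statement of \cite[Theorem 3.1]{LS}, and we find in addition that Theorem \ref{thmA} holds for complete metrics (Theorem \ref{thm_main}). Section \ref{sec_ex} contains incomplete non-K\"ahler surfaces on which $\nabla^{2/3}$ is flat, respectively $\nabla^{4/5}$ is K\"ahler-like. So Theorem \ref{thmB} is sharp; the existence of such examples was left open in \cite{LS}.

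Here is an outline. Let $T$ be half the Chern torsion, $\eta$ its trace, and $H$ the $(1,0)$-vector field dual to $\eta$. It is enough to show that $H=0$. We work with two endomorphisms of $T^{1,0}M$,
\[
U=T(\cdot,H),\qquad S=\nabla^c H .
\]
The first has trace $|H|^2$, and the second represents the closed form $d\B\eta$. Our only second-order input is this closedness, which is a Codazzi equation for $S$ and $S^*$. We evaluate it on $H$ and use it twice. A trace shows that $U$ and $S$ are Hermitian. It follows that $SU=kU^2$ for an explicit constant $k=k(s)$, and then the Codazzi equation on a single eigenvector of $U$ gives $k(k-s)=0$ unless $U=0$. This leaves only $s=\frac23,\frac45$. For those values, $|H|^2$ increases strictly in the direction of $H$ wherever $H\ne0$.

Several ingredients come from earlier work, and we reprove all of them. The first-order identities of Section \ref{sec_prelim}, and with them the balanced case and the case $s=\frac12$, are due to Yang--Zheng \cite{YZ}, Vezzoni--Yang--Zheng \cite{VYZ} and Zhao--Zheng \cite{ZZ}. Lemma \ref{lem_one} condenses Zhao and Zheng's treatment of $s=1$. The operator $U$ appears in \cite{ZZ,LS}, and the idea of differentiating $|\eta|^2$ along $H$ at a maximum is from \cite{LS}. The new steps are Lemmas \ref{lem_herm} and \ref{lem_eigen}.

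\section{Preliminaries}\label{sec_prelim}

Let $n=\dim_\C M$. Throughout, $X,Y,Z,W$ lie in $E=T^{1,0}M$, and $\{e_i\}$ is a unitary frame for the Hermitian product $\ip XY=g(X,\B Y)$. We write $\nabla$ for the \emph{Chern} connection, $R$ for its curvature and $2T$ for its torsion, and we set $T_X=T(X,\cdot)\in\operatorname{End}E$. The metric is K\"ahler if and only if $T=0$. On sections of $E$,
\begin{equation}\label{eq_conn}
\nabla^s_X=\nabla_X-sT_X,\qquad \nabla^s_{\B X}=\nabla_{\B X}+sT_X^* .
\end{equation}
Indeed, these formulas define a line of Hermitian connections through $\nabla$. Their torsion is $2(1-s)T(X,Y)$ on $(X,Y)$ and $sT_X^*Y-s\B{T_Y^*X}$ on $(\B X,Y)$, and this is totally skew for $s=2$.

Let $\mathcal J(X,Y,Z)=\sum_{\rm cyc}T(T(X,Y),Z)$, so that $[T_X,T_Y]Z=T(T(X,Y),Z)-\mathcal J(X,Y,Z)$. Since $R$ has type $(1,1)$, the first Bianchi identity of $\nabla$ \cite[Ch.~III, Thm.~5.3]{KN} reads
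\begin{equation}\label{eq_bianchi}
\sum_{\rm cyc}(\nabla_XT)(Y,Z)=-2\mathcal J(X,Y,Z),\qquad R(X,\B W)Y-R(Y,\B W)X=-2(\nabla_{\B W}T)(X,Y).
\end{equation}
The K\"ahler-like condition on the curvature $R^s$ of $\nabla^s$ amounts to
\[
R^s(X,Y)=0,\qquad R^s(X,\B W)Y=R^s(Y,\B W)X .
\]

To express its consequences we use three tensors, skew and linear in $X,Y$ and antilinear in $Z,W$:
\begin{align*}
P(X,Y,Z,W)&=\ip{(\nabla_{\B W}T)(X,Y)}{Z},\\
\Phi(X,Y,Z,W)&=\ip{T(X,Y)}{T(Z,W)},\\
\Psi(X,Y,Z,W)&=\ip{T(T_W^*X,Y)+T(X,T_W^*Y)}{Z}=\ip{T_W^*Y}{T_X^*Z}-\ip{T_W^*X}{T_Y^*Z}.
\end{align*}
For such a tensor $Q$, let $Q^+$ and $Q^-$ be its symmetric and skew parts in $Z,W$, and let $Q^\dagger(X,Y,Z,W)=\B{Q(Z,W,X,Y)}$. Then $\Phi^\dagger=\Phi$, and the last expression for $\Psi$ shows that $(\Psi^-)^\dagger=\Psi^-$.

\begin{lem}[\cite{YZ,VYZ,ZZ}]\label{lem_first}
If $\nabla^s$ is K\"ahler-like and $s\ne0$, then:
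\begin{enumerate}
\item $(\nabla_ZT)(X,Y)=(2-s)[T_X,T_Y]Z$ and $(s-1)\mathcal J=0$;
\item $2(s-1)P^+=s^2\Psi^+$ and $2(2s-1)P^-=s^2(\Psi^-+2\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq_conn} and the first identity in \eqref{eq_bianchi},
\begin{align*}
R^s(X,Y)Z&=-s\big((\nabla_XT)(Y,Z)-(\nabla_YT)(X,Z)+2T(T(X,Y),Z)\big)+s^2[T_X,T_Y]Z\\
&=s\big((\nabla_ZT)(X,Y)-(2-s)[T_X,T_Y]Z\big).
\end{align*}
This gives the first formula in (1). Its cyclic sum is $-2\mathcal J=-2(2-s)\mathcal J$, which is the second. Next,
\[
R^s(X,\B W)=R(X,\B W)+s(\nabla_{\B W}T)_X+s\big((\nabla_{\B X}T)_W\big)^*-s^2[T_X,T_W^*].
\]
Apply this to $Y$, skew-symmetrise in $X,Y$ and pair with $Z$. By the second identity in \eqref{eq_bianchi},
\[
2(s-1)P+2s(P^-)^\dagger=s^2(\Psi+2\Phi).
\]
The part symmetric in $Z,W$ is the first formula in (2). The skew part is
$2(s-1)P^-+2s(P^-)^\dagger=s^2(\Psi^-+2\Phi)$.
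Its right side is fixed by $\dagger$. Hence $(P^-)^\dagger=P^-$, and the second formula follows.
\end{proof}

Define the torsion $(1,0)$-form $\eta$ and its dual $H=\sum_iT_{e_i}^*e_i$ by $\eta(Y)=-\tr T_Y=\ip YH$, and put
\[
UX=T(X,H),\qquad SX=\nabla_XH,\qquad V=\sum_iT_{e_i}^*T_{e_i},\qquad V'=\sum_iT_{e_i}T_{e_i}^* .
\]
Thus $T_H=-U$, $UH=0$ and $\tr U=|H|^2=|\eta|^2$. The operators $V,V'$ are Hermitian, with trace $|T|^2$. Directly from the definitions,
\begin{equation}\label{eq_traces}
\begin{aligned}
\sum_iP(e_i,Y,e_i,W)&=(\nabla_{\B W}\eta)(Y)=\ip{S^*Y}{W}, &\quad \sum_i\Phi(e_i,Y,e_i,W)&=\ip{VY}{W},\\
\sum_i\Psi(e_i,Y,e_i,W)&=\ip{(U^*-V)Y}{W}, & \sum_i\Psi(e_i,Y,W,e_i)&=\ip{(V'-U)Y}{W}.
\end{aligned}
\end{equation}

\begin{cor}[\cite{YZ,ZZ}]\label{cor_bal}
Let $\nabla^s$ be K\"ahler-like, $s\neq0$. If $s=\frac12$ or $H\equiv0$, then $g$ is K\"ahler.
\end{cor}

\begin{proof}
The double trace $\sum_{i,j}Q(e_i,e_j,e_i,e_j)$ vanishes for $Q=P^+$. So the double trace of the last formula of Lemma \ref{lem_first} is
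$2(2s-1)\tr S^*=s^2(|T|^2+|H|^2)$.
Its left side is zero in both cases.
\end{proof}

\section{Gauduchon connections with $s\neq0,2$}

Theorems \ref{thmA} and \ref{thmB} are contained in the following statement.

\begin{thm}\label{thm_main}
Suppose that $\nabla^s$ is K\"ahler-like and $s\neq0,2$. Then $g$ is K\"ahler provided that one of the following holds: $s\neq\frac23,\frac45$; the function $|\eta|^2$ has a maximum; $g$ is complete.
\end{thm}

From now on $\nabla^s$ is K\"ahler-like. Let $\Omega(X,Y)=\ip{T(X,Y)}{H}$. Whenever $U=U^*$, we have $T_H^*=-U$ and $\Omega(\cdot,H)=\ip{\cdot}{UH}=0$, and therefore
\begin{equation}\label{eq_values}
\Psi(X,H,H,W)=\Omega(X,T_W^*H),\qquad \Psi(X,H,W,H)=\Phi(X,H,H,W)=-\ip{U^2X}{W}.
\end{equation}

\begin{lem}[{\cite[Proposition 1]{ZZ}}]\label{lem_one}
If $s=1$, then $H\equiv0$.
\end{lem}

\begin{proof}
Here $\Psi^+=0$, so \eqref{eq_traces} gives $U-U^*=V'-V$. One side is skew-Hermitian and the other is Hermitian, so $U=U^*$. By \eqref{eq_values}, $\ip{U^2X}{W}=\Omega(X,T_W^*H)$, and hence $U$ vanishes on $\ker\Omega$. Moreover, $\Psi(X,Y,H,H)=0$ says that $\Omega(UX,Y)+\Omega(X,UY)=0$. At each point, $U$ thus induces an element of the symplectic Lie algebra of $(E/\ker\Omega,\Omega)$. Such an element is traceless, so $|H|^2=\tr U=0$.
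\end{proof}

In the next three lemmas we assume $s\notin\{0,\frac12,1,2\}$ and write
\[
p=\frac{s^2}{2(s-1)},\qquad q=\frac{s^2}{2(2s-1)},\qquad\text{so that}\quad P=p\,\Psi^++q\,(\Psi^-+2\Phi).
\]
By \eqref{eq_traces}, this gives
\begin{equation}\label{eq_S}
2S=p\,(U-U^*+V'-V)+q\,(U+U^*+3V-V').
\end{equation}
Since $\mathcal J=0$, the map $T_{T(X,Y)}=[T_X,T_Y]$ is traceless. In other words $\Omega=0$, and in particular $U^*H=0$. Lemma \ref{lem_first}(1) becomes $(\nabla_ZT)(X,Y)=(2-s)T(T(X,Y),Z)$, whence
\begin{equation}\label{eq_dU}
(\nabla_ZU)X=(2-s)\,T(UX,Z)+T(X,SZ).
\end{equation}

\begin{lem}\label{lem_codazzi}
Both $F=S$ and $F=S^*$ satisfy
\begin{equation}\label{eq_codazzi}
(\nabla_HF)Y-(\nabla_YF)H=2FUY .
\end{equation}
\end{lem}

\begin{proof}
The tensor $(\nabla_Z\eta)(Y)=(2-s)\tr(T_ZT_Y)$ is symmetric and $\eta\circ T=0$, so $\partial\eta=0$. Thus $d\B\eta$ and $-d\eta$ are closed $(1,1)$-forms. They are given by $\beta(X,\B Y)=\ip{FX}{Y}$, with $F=S$ and $F=S^*$ respectively. For any such form,
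\[
d\beta(X,Y,\B Z)=\ip{(\nabla_XF)Y-(\nabla_YF)X+2F\,T(X,Y)}{Z}.
\]
Now take $X=H$.
\end{proof}

\begin{lem}\label{lem_herm}
The endomorphisms $U$ and $S$ are Hermitian.
\end{lem}

\begin{proof}
By \eqref{eq_S}, $N:=S-S^*=p(U-U^*)$. Hence $\tr N=0$ and $NH=0$ everywhere. Differentiating, we get $\tr\nabla_HN=0$ and $(\nabla_YN)H=-NSY$. So the trace of \eqref{eq_codazzi} for $F=N$ is $\tr\big(N(S-2U)\big)=0$. Adding the complex conjugate and using $N^*=-N$, we obtain
\[
0=\tr\big(N(N-2(U-U^*))\big)=-p(p-2)\,|U-U^*|^2 .
\]
As $p\ne0$ and $p-2=\frac{(s-2)^2}{2(s-1)}\neq0$, we conclude that $U=U^*$ and $N=0$.
\end{proof}

\begin{lem}\label{lem_eigen}
If $U\not\equiv0$, then $s=\frac23$ or $s=\frac45$.
\end{lem}

\begin{proof}
Let $k=\frac12(p+3q)$. Differentiate $\ip{T(X,Y)}{H}=0$ in the direction $\B W$ and then set $Y=H$. By \eqref{eq_values} with $\Omega=0$,
\[
\ip{UX}{SW}=-P(X,H,H,W)=\big(\tfrac p2-\tfrac q2+2q\big)\ip{U^2X}{W}=k\ip{U^2X}{W}.
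\]
Therefore the Hermitian endomorphism $G=S-kU$ satisfies $GU=UG=0$.

At some point, $U$ has a unit eigenvector $Y$ with real eigenvalue $\lambda\neq0$. Then $GY=0$ and $SY=k\lambda Y$. Put $K=GH=SH$ and $c=\ip{T(K,Y)}{Y}$, and note that $UK=0$. Formula \eqref{eq_dU} gives
\[
\ip{(\nabla_HU)Y}{Y}=(2-s)\lambda^2-c,\qquad \ip{(\nabla_YU)H}{Y}=-k\lambda^2,\qquad \ip{(\nabla_YU)K}{Y}=k\lambda c .
\]
Differentiating $UG=0$ gives $\lambda\ip{(\nabla_ZG)X}{Y}=-\ip{(\nabla_ZU)GX}{Y}$ for all $X,Z$. In particular,
\[
\ip{(\nabla_HG)Y}{Y}=0,\qquad \ip{(\nabla_YG)H}{Y}=-kc .
\]
Now pair \eqref{eq_codazzi} for $F=S=kU+G$ with $Y$:
\[
k\big((2-s)\lambda^2-c+k\lambda^2\big)+kc=2k\lambda^2 .
\]
The terms in $c$ cancel, and $k(k-s)=0$ remains. The lemma follows, because
\[
k=\frac{s^2(5s-4)}{4(s-1)(2s-1)},\qquad k-s=-\frac{s(s-2)(3s-2)}{4(s-1)(2s-1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
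By Corollary \ref{cor_bal} and Lemma \ref{lem_one}, we may assume $s\neq\frac12,1$, and we must show that $f=|H|^2=\tr U$ vanishes. Lemma \ref{lem_eigen} does this for $s\neq\frac23,\frac45$.

Let $s\in\{\frac23,\frac45\}$, so that $p<0<q$. We have $\ip{VH}{H}=|U|^2$, and $V'H=0$ since $\Omega=0$. The trace of \eqref{eq_dU} for $Z=H$, together with \eqref{eq_S}, yields
\[
H(f)=(2-s)|U|^2+\ip{SH}{H}=\gamma\,|U|^2\ \geq\ \frac{\gamma}{n}f^2,\qquad \gamma=2-s+\tfrac12(3q-p)>0 .
\]
So $f$ is zero at each of its critical points. If it has a maximum, it vanishes identically.

Finally, let $g$ be complete and suppose $f(x)>0$. On $\{f>0\}$ the real vector field $\xi=(H+\B H)/|H|$ has constant length, and $\xi(f^{-1/2})=-H(f)/f^2\leq-\gamma/n$. Its forward orbit from $x$ stays in the closed set $\{f\geq f(x)\}$, and so exists for all time. Along it $f^{-1/2}$ would become negative, which is absurd.
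\end{proof}

\section{Examples with $s=2/3,\,4/5$}\label{sec_ex}

This section is not needed for the proofs above. It shows that both roots found in Lemma \ref{lem_eigen} occur. We use coordinates $(w,z)$ on $\C^2$.

\begin{ex}[$\nabla^{2/3}$ flat]
On the domain where $r=w+\B w-|z|^2>0$, declare the coframe $\varphi^1=\partial r/\sqrt2$, $\varphi^2=\sqrt r\,dz$ to be unitary. With $m=1/(\sqrt2\,r)$,
\[
d\varphi^1=m\,\varphi^2\wedge\B{\varphi^2},\qquad d\varphi^2=m\,(\varphi^1+\B{\varphi^1})\wedge\varphi^2 .
\]
Let $D$ be the flat Hermitian connection for which the dual frame $e_1,e_2$ is parallel, and define a skew tensor $T$ by $T(e_1,e_2)=\frac32m\,e_2$. The $E$-component of the torsion of $D$ is $\sum_i d\varphi^i\otimes e_i$. It equals $\frac23T(X,Y)$ on $(X,Y)$ and $\frac23T_X^*Y$ on $(\B X,Y)$. Hence the Hermitian connection given by $D_X+\frac23T_X$ and $D_{\B X}-\frac23T_X^*$ has torsion $2T$, with no $(1,1)$-part. It is therefore the Chern connection, and $D=\nabla^{2/3}$ by \eqref{eq_conn}. As $T\neq0$, the metric is not K\"ahler.
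\end{ex}

\begin{ex}[$\nabla^{4/5}$ K\"ahler-like]
On the domain where $r=w+\B w>0$, declare $r^{-1/8}dw$, $r^{5/8}dz$ to be unitary. In the frame $\partial_w,\partial_z$ the Chern connection matrix is $\operatorname{diag}(-1,5)\,dw/(4r)$, so $T(\partial_w,\partial_z)=\frac5{8r}\partial_z\neq0$. By \eqref{eq_conn}, the connection matrix of $\nabla^{4/5}$ is
\[
\Gamma=\frac1{4r}\begin{pmatrix}-dw&-2r^{3/2}d\B z\\ 2\,dz&3\,dw+2\,d\B w\end{pmatrix},
\]
and its curvature is
\[
\Theta=d\Gamma+\Gamma\wedge\Gamma=\frac1{4r^2}\begin{pmatrix}-dw\wedge d\B w+r^{3/2}dz\wedge d\B z& r^{3/2}dw\wedge d\B z\\ dz\wedge d\B w& dw\wedge d\B w-r^{3/2}dz\wedge d\B z\end{pmatrix}.
\]
This has type $(1,1)$ and satisfies $\Theta\wedge(dw,dz)^t=0$, so $\nabla^{4/5}$ is K\"ahler-like. It is not flat, and we do not decide here whether a flat non-K\"ahler example exists for $s=\frac45$.
\end{ex}

\end{document}
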